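\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\oleq}{\leqslant_{\mathrm{o}}}
\newcommand{\Anc}{\mathrm{Anc}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{context}[theorem]{Context}

\begin{document}

\begin{abstract}
We solve Tarski's problems for loops and for quasigroups, and we extend the solution from free to finitely presented objects. In both varieties:
\newline (1) the non-trivial free algebras are elementarily equivalent;
\newline (2) every finitely presented algebra has a decidable and stable theory;
\newline (3) elementary equivalence of finitely presented algebras is decidable;
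\newline (4) free products preserve elementary equivalence, decidability and stability.
\end{abstract}

\title[Finitely Presented Loops and Quasigroups]{On the Elementary Theory of Finitely Presented Loops and Quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A \emph{quasigroup} is a set with a multiplication in which the equations $ax=b$ and $ya=b$ have unique solutions, and a \emph{loop} is a quasigroup with an identity. Thus loops are groups without the associative law. Their study by generators and relations goes back to Bates \cite{bates} and to Evans, who solved the word problem and the isomorphism problem for finite presentations \cite{evans1,evans2}. This paper determines the full first-order theory of the same objects.

The guiding questions come from group theory. Tarski asked whether the non-abelian free groups share one theory, and whether that theory is decidable. The first question was answered by Sela \cite{sela6} and by Kharlampovich and Myasnikov \cite{km}, whose paper also treats the second. Sela later proved that the theory is stable \cite{sela8} and, answering a question of Vaught, that free products of groups preserve elementary equivalence \cite{sela10}. Elementary subgroups of finitely generated free groups are free factors \cite{perin}, and these free groups are homogeneous \cite{oh,ps}.

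Without associativity, the classical result is Mal'cev's analysis of absolutely free algebras \cite{malcev}. It depends on unique factorisation, which fails badly in a quasigroup, where every element divides every other. The work closest to ours concerns free geometries. Completeness and stability were proved for free projective planes by Hyttinen and Paolini \cite{hp}, and for free generalised polygons by Ammer and Tent \cite{at}. They were proved for free Steiner triple systems by Barbina and Casanovas \cite{bc}, and for a range of free geometries, including Steiner systems and nets, by Paolini and Quadrellaro \cite{pq}. However, Steiner triple systems correspond only to idempotent totally symmetric quasigroups, and a $3$-net determines a quasigroup only up to isotopy. To our knowledge, the questions of Tarski and Vaught had not been answered for loops or for quasigroups. We prove the following.

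\begin{main}
Work in the variety of loops or in the variety of quasigroups. Write $*$ for its free product and $F_r$ for its free algebra of rank $r$.
\begin{enumerate}[(1)]
\item The natural embedding of $F_r$ in $F_s$ is elementary for all cardinals $1\leq r\leq s$. Every finitely generated model of their common theory is free.
\item There is an algorithm which, given a finite presentation and a first-order sentence with constants for the generators, decides whether the sentence holds in the presented algebra.
\item Every infinite finitely presented algebra $M$ is stable and not superstable. Finite tuples of $M$ with the same type are conjugate under $\mathrm{Aut}(M)$. The elementary subalgebras of $M$ are the infinite $N$ with $M=N*F_r$ for some $r<\omega$.
\item If $M$ is finitely presented, $N$ is finitely generated and both are infinite, then $M\equiv N$ if and only if $M*F_r\cong N*F_s$ for some $r,s<\omega$. It is decidable whether two finite presentations define elementarily equivalent algebras.
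\item For arbitrary algebras, $A\equiv A'$ and $B\equiv B'$ imply $A*B\equiv A'*B'$. If the theories of $A$ and $B$ are decidable, or stable, then so is that of $A*B$.
\end{enumerate}
\end{main}

Parts (1) and (2) fail for groups as stated. There rank $1$ is exceptional, most surface groups have the theory of the free groups, and a finitely presented group may have an unsolvable word problem.

We now describe the method and its sources. We regard a multiplication table as a ternary relation, and we use Hall's notions of open and confined configurations \cite{hall}. Our main tool is the $\mathrm{HF}$-orders of Siebenmann \cite{sieben}, in the non-well-founded form of \cite{hp}. Three further ideas come from the geometric setting of \cite{hp,at,pq}: closing a set under predecessors, obtaining a generic element as a limit of elements with long free ancestry, and running a back-and-forth argument on countable closed sets. We follow the versions in \cite[\S3]{pq}. In those papers the whole structure is open. Relations and free factors destroy this property, so we work over an arbitrary base table, which need not be open, finite or definable. The central result is Theorem~\ref{complete}: all algebras which properly and openly extend a given table are elementarily equivalent over it.

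Section~\ref{prelim} introduces tables and free completions. Section~\ref{general} proves completeness and stability over a base. Section~\ref{applications} derives the Main Theorem.

\section{Preliminaries and notations}\label{prelim}

\begin{context}
We fix one of the two varieties and call its members \emph{algebras}. Subalgebras are closed under multiplication and both divisions. The \emph{trivial} algebra $O$ is the empty quasigroup, or the loop $\{e\}$. Our language has a ternary relation for $xy=z$, and in the case of loops a constant $e$. The three operations are definable in it, so this choice of language does not affect the results.
\end{context}

\begin{definition}
A \emph{table} is a set $P$ with a set of ordered triples from $P$, any two of which agree in at most one place. In the case of loops we require that $e\in P$ and that $(e,x,x)$ and $(x,e,x)$ are triples for all $x\in P$. These triples are \emph{trivial}. A \emph{cell} is a non-trivial triple, so in the case of quasigroups every triple is a cell. A \emph{subtable} is a subset containing $O$, with the induced triples.

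A \emph{gap} of $P$ is an assignment of elements of $P$ to two of the three places which extends to no triple of $P$. The algebras are the tables without gaps.
\end{definition}

\begin{definition}
Let $P_0=P$ be a table. We obtain $P_{n+1}$ from $P_n$ by adding, for each gap, a new element and the cell in which it fills that gap. For loops we also add the trivial triples of the new elements. The \emph{free completion} of $P$ is $F(P)=\bigcup_n P_n$.
\end{definition}

We write $P\sqcup Q$ for the union of two tables which meet in $O$, with no further triples. If $S$ is a set, $P\sqcup S$ is the table obtained by adding $S$ to $P$ with no new cells. The next fact is due to Bates and Evans \cite{bates,evans1}.

\begin{fact}\label{evans}
$F(P)$ is an algebra with subtable $P$, and every homomorphism from $P$ to an algebra extends uniquely to $F(P)$. Hence $F(O\sqcup S)$ is the free algebra on $S$, and $F(P\sqcup Q)=F(P)*F(Q)$. From a finite presentation one can compute a finite table $P$, containing the images of the generators, such that $F(P)$ is the presented algebra.
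\end{fact}

\begin{proof}
Each $P_n$ is a table, and each gap is filled at the next stage. A homomorphism extends by sending each new element to the unique solution of its equation. For the last claim, introduce a generator for each subterm of the relations, so that these become triples and equalities. Add the trivial triples and identify equal generators. As long as two triples agree in exactly two places, identify their remaining entries. This process ends in a finite table presenting the same algebra.
\end{proof}

We use the following standard results \cite{ck}. In a countable language, an ultrapower by a non-principal ultrafilter on $\omega$ is $\aleph_1$-saturated. Elementarily equivalent structures have isomorphic ultrapowers (the Keisler--Shelah theorem). We also use that a countable complete theory is stable if and only if it is $\lambda$-stable whenever $\lambda^{\aleph_0}=\lambda$, and superstable if and only if it is $\lambda$-stable for all large $\lambda$.

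\section{The general framework}\label{general}

\subsection{Open extensions}

An \emph{occurrence} of $x$ is a cell together with a place in which it has the entry $x$. For example, $x$ has two occurrences in a cell $(x,x,y)$ with $y\neq x$.

\begin{definition}
Let $A$ be a subtable of $M$. A finite non-empty set $D\subseteq M\setminus A$ is \emph{confined over $A$} if each element of $D$ has at least two occurrences in the cells of $A\cup D$. If there is no such set, then $M$ is \emph{open over $A$}, and we write $A\oleq M$.
\end{definition}

A set which is confined over $A$ is confined over a finite subtable of $A$. It is also clear that $A\oleq M$ and $A\subseteq B\subseteq M$ imply $A\oleq B$.

\begin{lemma}\label{basic}
Let $M$ be a table.
\begin{enumerate}[(a)]
\item If $D$ is confined over $A$ and $A\subseteq B\oleq M$, then $D\subseteq B$.
\item If $A\oleq B\oleq M$, then $A\oleq M$.
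\item If $A$ is the union of a chain of subtables $A_i\oleq M$, then $A\oleq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the set $D\setminus B$ would otherwise be confined over $B$. Part (b) follows from (a). In (c), a set confined over $A$ would be confined over some $A_i$.
\end{proof}

\begin{lemma}\label{fill}
Let $M$ be an algebra and $A\oleq M$.
\begin{enumerate}[(a)]
\item If $c\in M$ fills a gap of $A$, then $c$ has exactly one occurrence in the cells of $A\cup\{c\}$, and $A\cup\{c\}\oleq M$.
\item The subalgebra generated by $A$ is isomorphic to $F(A)$ over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $c\notin A$. The triple which fills the gap is a cell, because a trivial triple containing $c$ contains it twice. Since $\{c\}$ is not confined over $A$, there is no other occurrence.

Suppose that $D$ is confined over $A\cup\{c\}$. The set $D\cup\{c\}$ is not confined over $A$, so $c$ has only this one occurrence in the cells of $A\cup\{c\}\cup D$. Thus none of these cells contains both $c$ and an element of $D$. It follows that $D$ is confined over $A$, a contradiction.

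(b) Well-order the gaps of $A$ and fill them in $M$ one at a time. By (a) and Lemma~\ref{basic}(c), each step adds one element and one cell, leaves the later gaps unfilled, and preserves openness. So we obtain a copy of the first stage of $F(A)$, over which $M$ is open. Now iterate.
\end{proof}

\subsection{$\mathrm{HF}$-orderings}

\begin{definition}
Let $A$ be a subtable of $M$ and let $<$ be a linear order on $M\setminus A$. The \emph{top} of a cell not contained in $A$ is its greatest entry outside $A$. We call $<$ an \emph{$\mathrm{HF}$-order of $M$ over $A$} if the top of each such cell occurs in it only once, and no element is the top of two cells.

If $x$ is the top of a cell, the other entries of that cell are the \emph{parents} of $x$. For $X\subseteq M$, let $\Anc_n(X)$ be the set of elements of $M\setminus A$ reached from $X\setminus A$ by passing to a parent at most $n$ times. Put $\Anc(X)=\bigcup_n\Anc_n(X)$.
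\end{definition}

If $X$ is finite, then so is $\Anc_n(X)$. Being an $\mathrm{HF}$-order is a first-order property of the structure $(M,A,<)$, in which $A$ is named by a predicate.

\begin{lemma}\label{order}
$A\oleq M$ if and only if there is an $\mathrm{HF}$-order of $M$ over $A$. In particular, $P\oleq F(P)$ for every table $P$.
\end{lemma}

\begin{proof}
Given an $\mathrm{HF}$-order and a finite non-empty $D\subseteq M\setminus A$, the greatest element of $D$ has at most one occurrence in the cells of $A\cup D$.

Conversely, let $A\oleq M$ and let $D\subseteq M\setminus A$ be finite. Remove an element with at most one occurrence in the cells of $A\cup D$, declare it the greatest, and repeat with what remains. This gives an $\mathrm{HF}$-order of $A\cup D$ over $A$. Each requirement on an $\mathrm{HF}$-order involves finitely many elements, so compactness gives an $\mathrm{HF}$-order of $M$ over $A$. For the last claim, order the new elements of $F(P)$ stage by stage.
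\end{proof}

\begin{lemma}\label{anc}
Fix an $\mathrm{HF}$-order of $M$ over $A$, and let $X\subseteq M\setminus A$.
\begin{enumerate}[(a)]
\item If $B\supseteq A$ is closed under parents, then $B\oleq M$. In particular $A\cup\Anc(X)\oleq M$.
\item If $D$ is confined over $A\cup X$ and $|D|\leq n$, then $D\subseteq\Anc_n(X)$.
\item If $M$ is an algebra and $x\notin A$, then $xx$ is the top of the cell $(x,x,xx)$. In particular, $M\setminus A$ has no greatest element.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A cell not contained in $B$ has its top outside $B$. So $<$ restricts to an $\mathrm{HF}$-order over $B$.

(b) Each $x\in D$ has two occurrences in the cells of $A\cup X\cup D$, and at most one of them is as a top. Hence $x$ is a parent of a greater element of $D\cup X$. Moving upwards in this way, we reach $X$ in at most $n$ steps.

(c) The triple is a cell, since $x\notin O$. Its top occurs once, so it is not $x$.
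\end{proof}

\begin{lemma}\label{tree}
Let $M$ be an algebra with an $\mathrm{HF}$-order over $P$, let $x\in M\setminus P$, and let $n<\omega$. There are distinct elements $b_s>x$, indexed by the binary strings $s$ of length at most $n$, such that for $|s|<n$ the triple $(b_{s0},b_{s1},b_s)$ is a cell with top $b_s$.
\end{lemma}

\begin{proof}
Suppose that $u,v\notin P$ are distinct and that neither is a parent of the other. Then $(u,v,uv)$ is a cell whose top is neither $u$ nor $v$, so its top is $uv$.

Put $x_0=x$ and $x_{k+1}=x_kx_k$. By Lemma~\ref{anc}(c) this sequence increases, and $x_k$ is the only parent of $x_{k+1}$. For $|s|=n$, let the $b_s$ be distinct terms among $x_2,x_4,x_6,\dots$. None of them is a parent of another.

Define $b_s=b_{s0}b_{s1}$ by downward induction on $|s|$, assuming that the elements already chosen are distinct. Neither factor is a parent of the other: if they are not of level $n$, their parents are indexed by longer strings. So $b_s$ is the top of $(b_{s0},b_{s1},b_s)$. The first two entries of this cell are distinct, and they are not the first two entries of the cell of any other $b_t$. An element is the top of only one cell, so $b_s$ differs from all the other elements chosen.
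\end{proof}

\subsection{Completeness}

Given $P\oleq M$, we call a subtable $A$ \emph{admissible} if $P\subseteq A\oleq M$ and $A\setminus P$ is countable. There is no restriction on the size of $P$.

\begin{proposition}\label{rich}
Let $M$ be an algebra and $<$ an $\mathrm{HF}$-order over $P\neq M$, such that $(M,P,<)$ is $\aleph_1$-saturated. Let $A\subseteq M$ be admissible, and let $C$ be a table with $A\oleq C$ and $C\setminus A$ countable. Then $C$ is isomorphic over $A$ to an admissible subtable of $M$.
\end{proposition}

\begin{proof}
\underline{Case 1}. $C=A\sqcup\{c\}$.

Let $A'=P\cup\Anc(A)$, so that $A'\setminus P$ is countable. By Lemma~\ref{tree} and saturation there is a family $T=\{b_s:s\in2^{<\omega}\}$ of distinct elements outside $A'$, in which each $b_s$ is the top of a cell $(b_{s0},b_{s1},b_s)$. The set $A'\cup T$ is closed under parents, so $A'\cup T\oleq M$. Since $A'$ is also closed under parents, any cell of $A'\cup T$ which meets $T$ has its top in $T$. It is therefore one of the cells just listed. In particular $b=b_\emptyset$ lies in no cell of $A'\cup\{b\}$, and $A\cup\{b\}\cong C$ over $A$.

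By Lemma~\ref{basic}(b), it remains to show that $A\cup\{b\}\oleq A'\cup T$. Suppose that $D\subseteq A'\cup T$ is confined over $A\cup\{b\}$. If $D\subseteq A'$, then $D$ is confined over $A$, which is impossible. Otherwise choose $b_s\in D$ with $|s|$ maximal. Then $b_{s0}\notin A\cup\{b\}\cup D$, so $b_s$ has at most one occurrence in the cells of this set. This is again a contradiction.

\smallskip
\noindent\underline{Case 2}. $C\setminus A$ is finite.

By induction along an $\mathrm{HF}$-order of $C$ over $A$, we may assume that $C=A\cup\{c\}$. If $c$ has no occurrence, we are in Case~1. If it has one, then it fills a gap of $A$. Send it to the element of $M$ which fills the same gap, and apply Lemma~\ref{fill}(a).

\smallskip
\noindent\underline{Case 3}. $C\setminus A$ is infinite.

For finite $X\subseteq C\setminus P$ and $n<\omega$, let $E(X,n)$ be the union of all subsets of $C$ of size at most $n$ which are confined over $P\cup X$. Since $P\oleq C$, this set is finite by Lemma~\ref{anc}(b). We look for a map $g:C\to M$ which fixes $A$ pointwise and satisfies, for all $X$ and $n$:
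\begin{enumerate}[(i)]
\item $g$ is an embedding on $P\cup X$;
\item every subset of $M$ of size at most $n$ which is confined over $P\cup g(X)$ is contained in $g(E(X,n))$.
\end{enumerate}
At most $|X|$ cells of $P\cup X$ are not contained in $P$. Using the predicate for $P$, we can therefore express each instance of (i) by one formula with finitely many parameters. The same holds for (ii). So these conditions form a type in countably many variables over a countable set.

This type is finitely satisfiable. Given finitely many conditions, choose a finite $Y\subseteq C\setminus A$ such that $A\cup Y$ contains all the sets $X$ and $E(X,n)$ involved. Let $g$ embed $A\cup Y$ as in Case~2, so that (i) holds. A set confined over $P\cup g(X)$ lies in $g(A\cup Y)$ by Lemma~\ref{basic}(a), and its preimage is confined over $P\cup X$. This gives (ii).

Let $g$ realise the whole type. It is an embedding by (i). A set confined over $g(C)$ would be confined over some $P\cup g(X)$, and so would lie inside $g(C)$ by (ii), which is absurd. Thus $g(C)\oleq M$.
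\end{proof}

\begin{theorem}\label{complete}
Let $M$ and $N$ be algebras, both open over a table $P$ and both different from $P$. Then $(M,p)_{p\in P}\equiv(N,p)_{p\in P}$.
\end{theorem}

\begin{proof}
Choose $\mathrm{HF}$-orders of $M$ and $N$ over $P$. Take ultrapowers of $(M,P,<)$ and $(N,P,<)$ by the same non-principal ultrafilter on $\omega$. The results $(M^*,P^*,<)$ and $(N^*,P^*,<)$ satisfy the hypotheses of Proposition~\ref{rich}, with the same table $P^*$.

Consider the isomorphisms over $P^*$ from admissible subtables of $M^*$ to admissible subtables of $N^*$. The identity of $P^*$ is one of them. Let $f$ be any of them, with domain $A$, and let $a\in M^*$. Then $C=P^*\cup\Anc(A\cup\{a\})$ is admissible by Lemma~\ref{anc}(a), and $A\oleq C$. By Proposition~\ref{rich} in $N^*$, the map $f$ extends to $C$ with admissible image. By symmetry we have a back-and-forth system, whose members fix $P$ pointwise.
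\end{proof}

\begin{corollary}\label{elementary}
If $M$ and $N$ are algebras, $P\oleq M\oleq N$ and $P\neq M$, then $M\preccurlyeq N$.
\end{corollary}

\begin{proof}
Fix an $\mathrm{HF}$-order of $M$ over $P$ and a finite $X\subseteq M$. Put $A=P\cup\Anc(X)$. Then $A\oleq M$ and $A\oleq N$. Every element of $A\setminus P$ lies at or below an element of $X$, so $A\neq M$ by Lemma~\ref{anc}(c). Apply Theorem~\ref{complete} over $A$.
\end{proof}

\begin{corollary}\label{transfer}
Let $M$ be an algebra with $P\oleq M$ and $P\neq M$. Then $\mathrm{Th}(M)$ depends only on $\mathrm{Th}(P)$, and it is decidable if $\mathrm{Th}(P)$ is.
\end{corollary}

\begin{proof}
Let $P'\oleq M'$ be another such pair, with $P'\equiv P$. Choose isomorphic ultrapowers of $P$ and $P'$. By Lemma~\ref{order}, the corresponding ultrapowers of $M$ and $M'$ are proper open extensions of these. So $M\equiv M'$ by Theorem~\ref{complete}.

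Now add a unary predicate to the language. Consider the axioms for an algebra in which the predicate defines a proper subtable satisfying $\mathrm{Th}(P)$, over which no set of size $n$ is confined, for $n=1,2,\dots$. We have shown that these axioms decide every sentence of the original language. If $\mathrm{Th}(P)$ is decidable then they are recursive, and we can search for proofs.
\end{proof}

\subsection{Stability}

\begin{theorem}\label{stable}
Let $M_0$ be an algebra with $P_0\oleq M_0$ and $P_0\neq M_0$. If the table $P_0$ is finite or stable, then $M_0$ is stable.
\end{theorem}

\begin{proof}
Fix an $\mathrm{HF}$-order of $M_0$ over $P_0$ and a cardinal $\lambda=\lambda^{\aleph_0}$. It suffices to show that, for every $(M,P,<)\equiv(M_0,P_0,<)$ of size $\lambda$, there are at most $\lambda$ complete $1$-types over $M$ in the language of algebras. Take a $\lambda^+$-saturated elementary extension $(M',P',<)$ in which the table $P'$ is strongly $\lambda^+$-homogeneous. A special model of sufficiently large cofinality will do.

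The set $B=M\cup P'$ is closed under parents, since parents are definable. For the same reason, every cell of $B$ lies in $M$ or in $P'$. Hence every automorphism of the table $P'$ which fixes $P$ pointwise extends, by the identity on $M$, to an automorphism of $B$.

For $a\in M'$ put $C_a=B\cup\Anc(\{a\})$. Then $C_a\oleq M'$ by Lemma~\ref{anc}(a). Also $C_a\neq M'$, because the infinite definable set $M'\setminus P'$ has more than $\lambda$ elements. List the countable set $C_a\setminus B$ without repetition as $\bar c$. The cells of $C_a$ not contained in $B$ have their tops in $\bar c$. So there are countable tuples $\bar m$ in $M\setminus P$ and $\bar p$ in $P'$ such that $a$ and all entries of these cells appear in $\bar c\bar m\bar p$. We associate with $a$ the following data:
\begin{enumerate}[(i)]
\item the lengths of these tuples, the position of $a$, and the list of these cells as triples of positions;
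\item the tuple $\bar m$;
\item the type of $\bar p$ over $P$ in the table $P'$.
\end{enumerate}
There are at most $\lambda^{\aleph_0}=\lambda$ possibilities.

Suppose that $a$ and $a'$ have the same data. Some automorphism of $P'$ over $P$ sends $\bar p$ to $\bar p'$. It extends to an automorphism of $B$ over $M$, and then to an isomorphism $C_a\to C_{a'}$ which sends $a$ to $a'$. By Theorem~\ref{complete} this isomorphism is elementary in $M'$. So $a$ and $a'$ have the same type over $M$.
\end{proof}

\subsection{Failure of superstability}

\begin{theorem}\label{unsuper}
If $M$ is an algebra with $P\oleq M$ and $P\neq M$, then $M$ is not superstable.
\end{theorem}

\begin{proof}
Let $S$ be a new set of infinite size $\lambda$. For $\eta\in S^\omega$, extend $P\sqcup S$ to a table $C_\eta$ by adding distinct elements $a_n,u_n$ and the cells
\[(a_{n+1},\eta_n,u_n),\qquad(u_n,a_{n+1},a_n)\qquad(n<\omega).\]
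The order $a_0>u_0>a_1>u_1>\cdots$ shows that $P\sqcup S\oleq C_\eta$. By Theorem~\ref{complete}, the algebras $F(C_\eta)$ are models of $\mathrm{Th}(M)$ and are elementarily equivalent over $S$.

Write $t_s(y)=(ys)y$. We claim that if $s\in S$ and $t_s(y)=a_n$ in $F(C_\eta)$, then $s=\eta_n$ and $y=a_{n+1}$. Put $u=ys$. In the case of loops, $y=e$ would give $a_n=s$, and $u=e$ would make $(a_n,s,e)$ a cell of $C_\eta$. So $(y,s,u)$ and $(u,y,a_n)$ are cells, and they are distinct because $s\neq a_n$. Both $y$ and $u$ occur in each of them. Since $C_\eta\oleq F(C_\eta)$, it follows that $y,u\in C_\eta$. The claim can now be read off the list of cells.

Consequently $a_0$ satisfies $\exists y\,(x=t_{s_0}\circ\cdots\circ t_{s_k}(y))$ exactly when $(s_0,\dots,s_k)$ is an initial segment of $\eta$. This gives $\lambda^{\aleph_0}$ types over $S$, and $\lambda^{\aleph_0}>\lambda$ for arbitrarily large $\lambda$.
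\end{proof}

\section{Applications}\label{applications}

\subsection{Finitely presented algebras}

We begin with a relative version of Hall's argument that finitely generated open planes are free \cite{hall}.

\begin{lemma}\label{fg}
Let $A\oleq M$, where the algebra $M$ is generated by $A$ and finitely many further elements. Then $M=F(A\sqcup S)$ for some finite set $S$.
\end{lemma}

\begin{proof}
Fix an $\mathrm{HF}$-order over $A$. For finite $X\subseteq M\setminus A$, let $\delta(X)$ be $|X|$ minus the number of cells of $A\cup X$ not contained in $A$. Distinct cells have distinct tops, so $\delta(X)\geq0$. Call $X$ \emph{optimal} if $A\cup X$ generates $M$ and $\delta(X)$ is least possible subject to this.

We claim that $A\cup X\oleq M$ for every optimal $X$. Let $D$ be finite, non-empty and disjoint from $A\cup X$. Starting from $A\cup X$ and filling finitely many gaps in $M$, one at a time, we reach a subtable containing $D$. Each step adds one element and at least one cell. By optimality it adds exactly one cell, in which the new element occurs once. So the last element of $D$ to be added shows that $D$ is not confined over $A\cup X$.

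Now let $X$ be optimal, and let $S$ consist of the elements of $X$ which are not the top of a cell of $A\cup X$. No cell of $A\cup S$ meets $S$, so $\delta(S)=|S|=\delta(X)$. A top is generated by its parents, so $A\cup S$ generates $M$. Thus $S$ is optimal, and we conclude by the claim and Lemma~\ref{fill}(b).
\end{proof}

\begin{definition}
Let $M=F(P)$ with $P$ finite. Repeatedly delete from $P$ an element outside $O$ which has at most one occurrence in the remaining table, until none is left. The result $K$ is the \emph{core} of $M$.
\end{definition}

The reverse order of deletion is an $\mathrm{HF}$-order, so $K\oleq P\oleq M$. The set $K\setminus O$ is empty or confined over $O$. By Lemma~\ref{basic}(a), it contains every subset of $M$ which is confined over $O$. Hence $K$ depends only on $M$.

\begin{theorem}\label{core}
Let $M$ be infinite and finitely presented, with core $K$.
\begin{enumerate}[(a)]
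\item An algebra $N$ is elementarily equivalent to $M$ if and only if it is a proper open extension of a copy of $K$.
\item Every finitely generated $N\equiv M$ is isomorphic to $F(K)*F_r$ for some $r<\omega$.
\item A subalgebra $N$ of $M$ is elementary if and only if it is infinite and $M=N*F_r$ for some $r<\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) One direction is Theorem~\ref{complete}. If $N\equiv M$, then $N$ is infinite and contains a copy of $K$. Moreover, no subset of $N$ with more than $|K\setminus O|$ elements is confined over $O$. A set $D$ confined over $K$ would give such a subset, namely $(K\setminus O)\cup D$.

(b) This follows from (a) and Lemma~\ref{fg}.

(c) Let $N\preccurlyeq M$. The set $K$ is finite and definable, so $K\subseteq N$. Suppose that $D$ is confined over $N$. Then it is confined over $K\cup X$ for some finite $X\subseteq N\setminus K$. The union of all sets of size $|D|$ which are confined over $K\cup X$ is definable over $N$, and it is finite by Lemma~\ref{anc}(b). It therefore lies in $N$, a contradiction. So $N\oleq M$, and Lemma~\ref{fg} applies.

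Conversely, if $M=N*F_r$, then $N\oleq M$. So $K\subseteq N$ by Lemma~\ref{basic}(a). If $N$ is infinite, then $K\neq N$, and Corollary~\ref{elementary} applies.
\end{proof}

\begin{proposition}\label{homogeneous}
In a finitely presented algebra $M$, finite tuples $\bar a$ and $\bar b$ with the same type are conjugate under $\mathrm{Aut}(M)$.
\end{proposition}

\begin{proof}
Write $M=F(P)$ with $P$ finite. Each stage $P_n$ is finite and $P_n\oleq M$. Let $A$ consist of $O\cup\bar a$ and all the sets confined over it, and define $B$ in the same way from $\bar b$. By Lemma~\ref{basic}(a), both $A$ and $B$ lie in some $P_n$. If $D$ were confined over $A$, then $(A\cup D)\setminus(O\cup\bar a)$ would be confined over $O\cup\bar a$, contrary to the definition of $A$. So $A\oleq M$, and likewise $B\oleq M$. The finite sets $A$ and $B$ are defined from $\bar a$ and $\bar b$ by the same formula. Hence there is an isomorphism $A\to B$ sending $\bar a$ to $\bar b$.

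By Lemma~\ref{fg}, $M=F(A\sqcup S)=F(B\sqcup S')$ with $S$ and $S'$ finite. The isomorphism extends to $M$ provided that $|S|=|S'|$. For a finite table $X$, let $d(X)$ be $|X|$ minus the number of its cells. By Lemma~\ref{order}, $X\oleq Y$ implies $d(X)\leq d(Y)$. Also $d$ is constant on the stages of a free completion. Since $B\sqcup S'$ lies in a stage of $F(A\sqcup S)$, we get $d(B)+|S'|\leq d(A)+|S|$. The reverse inequality holds by symmetry, and $d(A)=d(B)$.
\end{proof}

\begin{proof}[Proof of parts (2)--(4) of the Main Theorem]
For (2), compute a finite table $P$ as in Fact~\ref{evans}. If $P$ has no gaps, then $F(P)=P$ and we evaluate the sentence directly. Otherwise, name the elements of $P$ by constants, and write down the axioms for an algebra which is a proper open extension of $P$. They are recursive uniformly in $P$, true in $F(P)$, and complete by Theorem~\ref{complete}. So we can search for a proof of the sentence or of its negation.

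Part (3) follows from Theorems~\ref{stable}, \ref{unsuper} and \ref{core}(c) and Proposition~\ref{homogeneous}.

For (4), let $K$ be the core of $M$. If $N\equiv M$, apply Theorem~\ref{core}(b) to both algebras. Conversely, suppose that $L=M*F_r=N*F_s$. Then $K\oleq L$ and $N\oleq L$, so $K\subseteq N$ by Lemma~\ref{basic}(a). Thus $N$ is a proper open extension of $K$, and $N\equiv M$.

Finally, by Theorem~\ref{core}(a), two infinite finitely presented algebras are elementarily equivalent exactly when their cores are isomorphic. Cores are computable. By Lemma~\ref{anc}(c), the free completion of a finite table is finite exactly when the table has no gaps. So we can also recognise the finite algebras, and compare them directly.
\end{proof}

\subsection{Free algebras}

\begin{proof}[Proof of part (1) of the Main Theorem]
For $1\leq r\leq s$ we have $F_s=F(F_r\sqcup S)$ for a set $S$. Hence $O\oleq F_r\oleq F_s$ and $O\neq F_r$, so $F_r\preccurlyeq F_s$ by Corollary~\ref{elementary}. The core of $F_1$ is $O$, so the finitely generated models of its theory are free by Theorem~\ref{core}(b).
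\end{proof}

By Theorem~\ref{core}(a), this theory has an explicit axiomatisation: the algebra is non-trivial, and no finite set is confined over $O$.

\subsection{Free products}

\begin{proof}[Proof of part (5) of the Main Theorem]
We may assume that $A$ and $B$ are non-trivial. Then the table $P=A\sqcup B$ has a gap, so $A*B=F(P)$ is a proper open extension of $P$. The table $P$ is uniformly interpretable in the two-sorted structure $(A,B)$, which has no relations between its sorts. By induction on formulas, every formula about $(A,B)$ is effectively equivalent to a Boolean combination of formulas about $A$ and formulas about $B$; this is the simplest case of \cite{fv}. Hence $\mathrm{Th}(P)$ is determined by $\mathrm{Th}(A)$ and $\mathrm{Th}(B)$, and it is decidable, or stable, when they both are. The result follows from Corollary~\ref{transfer} and Theorem~\ref{stable}.
\end{proof}

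\begin{thebibliography}{99}
\bibitem{at} A.-M. Ammer and K. Tent, \emph{On the model theory of open generalized polygons}, arXiv preprint, 2023.
\bibitem{bc} S. Barbina and E. Casanovas, \emph{The elementary theory of free Steiner triple systems}, arXiv:2411.13723.
\bibitem{bates} G. E. Bates, \emph{Free loops and nets and their generalizations}, Amer. J. Math. 69 (1947).
\bibitem{ck} C. C. Chang and H. J. Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.
\bibitem{evans1} T. Evans, \emph{On multiplicative systems defined by generators and relations. I}, Proc. Cambridge Philos. Soc. 47 (1951).
\bibitem{evans2} T. Evans, \emph{The isomorphism problem for some classes of multiplicative systems}, Trans. Amer. Math. Soc. 109 (1963).
\bibitem{fv} S. Feferman and R. L. Vaught, \emph{The first order properties of products of algebraic systems}, Fund. Math. 47 (1959).
\bibitem{hall} M. Hall, \emph{Projective planes}, Trans. Amer. Math. Soc. 54 (1943).
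\bibitem{hp} T. Hyttinen and G. Paolini, \emph{First-order model theory of free projective planes}, Ann. Pure Appl. Logic 172 (2021).
\bibitem{km} O. Kharlampovich and A. Myasnikov, \emph{Elementary theory of free non-abelian groups}, J. Algebra 302 (2006).
\bibitem{malcev} A. I. Mal'cev, \emph{Axiomatizable classes of locally free algebras of various types}, in: The Metamathematics of Algebraic Systems, North-Holland, 1971.
\bibitem{oh} A. Ould Houcine, \emph{Homogeneity and prime models in torsion-free hyperbolic groups}, Confluentes Math. 3 (2011).
\bibitem{pq} G. Paolini and D. E. Quadrellaro, \emph{On the model theory of open incidence structures: the rank 2 case}, arXiv preprint, 2024.
\bibitem{perin} C. Perin, \emph{Elementary embeddings in torsion-free hyperbolic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).
\bibitem{ps} C. Perin and R. Sklinos, \emph{Homogeneity in the free group}, Duke Math. J. 161 (2012).
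\bibitem{sela6} Z. Sela, \emph{Diophantine geometry over groups VI: the elementary theory of a free group}, Geom. Funct. Anal. 16 (2006).
\bibitem{sela8} Z. Sela, \emph{Diophantine geometry over groups VIII: stability}, Ann. of Math. 177 (2013).
\bibitem{sela10} Z. Sela, \emph{Diophantine geometry over groups X: the elementary theory of free products of groups}, arXiv preprint, 2010.
\bibitem{sieben} L. C. Siebenmann, \emph{A characterization of free projective planes}, Pacific J. Math. 15 (1965).
\end{thebibliography}

\end{document}
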